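\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Rationally Smooth Affine Schubert Varieties]{Classification of Rationally Smooth Schubert Varieties in All Affine Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\half}{\tfrac12}
\newcommand{\sm}{\setminus}

\begin{document}

\begin{abstract}
Billey and Crites determined the rationally smooth Schubert varieties in the affine flag variety of type $A$. We determine them in every affine type, twisted or untwisted. They are indexed by the elements that can be glued together from longest elements, twisted chains and their inverses, twisted spirals, and two exceptional elements in type $\wt B_3$. The proof rests on two theorems about a rationally smooth element $w$ of an arbitrary Coxeter group. Every minimal element not below $w$ has a unique reduced word, and $w$ is a gluing as soon as it lies in a product of two smaller standard parabolic subgroups. We deduce that an affine flag variety outside type $A$ has only finitely many rationally smooth Schubert varieties. We also prove the conjecture of Billey and Mitchell that in affine types $D$ and $E$ all of them are smooth.
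\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Whether a Schubert variety $X_w$ is rationally smooth depends only on the Bruhat interval $[e,w]$, by a theorem of Carrell and Peterson \cite{Ca}. In finite type the rationally smooth Schubert varieties are well understood. They are characterized by pattern avoidance \cite{LS,BP}, they are iterated fibre bundles \cite{RS16}, and in types $A,D,E$ they are smooth \cite{CK}.

Less is known in infinite type. Billey and Mitchell \cite{BM} treated affine Grassmannians; see \cite{HR} for related results in the twisted case. For the full affine flag variety of type $A$, Billey and Crites \cite{BC} proved that $X_w$ is rationally smooth exactly when $w$ avoids $3412$ and $4231$ or is a twisted spiral permutation. Richmond and Slofstra \cite{RS18} showed that the first of these two classes indexes the smooth varieties. They also analyzed Coxeter groups that avoid certain triangle subgroups \cite{RS14}. Their conjecture that the fibre bundle theorem of \cite{RS16} extends to all Coxeter groups was disproved by Gaetz and Gao \cite{GG1} in type $\wt C_2$.

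Here we classify the rationally smooth Schubert varieties in all affine flag varieties. Write $S(w)$ for the support of $w$, $D_L(w)$ and $D_R(w)$ for its descent sets, and $w_0(K)$ for the longest element of a finite parabolic subgroup $W_K$. If $K=S(w_1)\cap S(w_2)$ is contained in $D_R(w_1)\cap D_L(w_2)$, the \emph{gluing} of $w_1$ and $w_2$ is
$$w_1\circ w_2=w_1\,w_0(K)\,w_2 .$$
This operation also underlies the staircase diagrams of \cite{RS17}.

\begin{thm}\label{thm:main}
Let $W$ be an irreducible finite or affine Weyl group and let $w\in W$. Then $X_w$ is rationally smooth if and only if $w$ is obtained by repeated gluing from elements of the following kinds:
\begin{enumerate}
\item longest elements of finite standard parabolic subgroups,
\item twisted chains and their inverses,
\item twisted spirals, when $W$ has type $\wt A$,
\item the two elements $\theta^{\pm1}$ of length $18$, when $W$ has type $\wt B_3$.
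\end{enumerate}
\end{thm}

The elements in (2)--(4) are defined in Section~\ref{s:blocks}, and Table~\ref{table} lists all the chains that are needed. In type $\wt A$ we rely on \cite{BC} and do not reprove it. In finite type we obtain a new, computer-free proof of a classification that follows from \cite{RS16}. The new cases are $\wt B_n$, $\wt C_n$, $\wt D_n$, $\wt E_6$, $\wt E_7$, $\wt E_8$, $\wt F_4$ and $\wt G_2$. Twisted affine types have the same Weyl groups and are therefore included.

The classification comes from two general facts. Call $w$ \emph{prime} if there are no proper subsets $A,J$ of $S(w)$ with $w\in W_AW_J$.

\begin{thm}\label{thm:general}
Let $w$ be a rationally smooth element of an arbitrary Coxeter group $W$.
\begin{enumerate}
\item If $w$ is not prime, then $w=w_1\circ w_2$, where $w_1$ and $w_2$ are rationally smooth and have strictly smaller support than $w$.
\item Every Bruhat-minimal element of $W\sm[e,w]$ has exactly one reduced word.
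\end{enumerate}
\end{thm}

Billey and Mitchell conjectured that smoothness and rational smoothness agree in all flag varieties of non-cyclic simply laced affine type \cite[\S1]{BM}. We prove this, and more.

\begin{cor}\label{cor:smooth}
Let $G$ be a Kac--Moody group whose Dynkin diagram is a simply laced forest, and let $P$ be a parabolic subgroup of finite type. Every rationally smooth Schubert variety in $G/P$ is smooth.
\end{cor}

\begin{cor}\label{cor:finite}
An irreducible affine Weyl group has infinitely many rationally smooth elements if and only if it has type $\wt A$.
\end{cor}

Our criterion is recursive and is not phrased in terms of patterns. The survey \cite{AB} mentions a manuscript of Samuel on patterns for affine Schubert varieties, which we have not seen.

Section~\ref{s:background} collects background, including a rank two test for rational smoothness. The two parts of Theorem~\ref{thm:general} are proved in Sections~\ref{s:factoring} and~\ref{s:obstructions}, and Corollary~\ref{cor:smooth} follows at once. Section~\ref{s:leaf} explains where twisted chains come from. In Section~\ref{s:prime} we find all prime rationally smooth elements and prove Theorem~\ref{thm:main}. Section~\ref{s:further} poses two questions.

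\section{Background and Notation}\label{s:background}

\subsection{Coxeter Groups and Schubert Varieties}
We follow \cite{BB,Hum}. Let $(W,S)$ be a Coxeter system with $S$ finite, with reflections $T$, length function $\ell$ and Bruhat order $\le$. The Coxeter graph joins $r,s\in S$ when the order $m(r,s)$ of $rs$ is at least $3$. The minimal representatives of $W/W_J$ and $W_J\backslash W$ form the sets $W^J$ and ${}^JW$. The set $[e,w]\cap W_J$ has a unique maximal element $m(w,J)$ \cite{BFL}. We use the subword property freely, together with this consequence of the lifting property:
\begin{equation}\label{e:lifting}
\begin{gathered}
\text{if $D_L(x)\cap I=D_R(x)\cap J=\emptyset$, then whether $x\le y$}\\
\text{depends only on the double coset $W_IyW_J$.}
\end{gathered}
\end{equation}

Put $P_w(q)=\sum_{x\le w}q^{\ell(x)}$. For $v\in W^J$, let $P^J_v(q)$ be the same sum over $[e,v]\cap W^J$. We call $w$ \emph{rationally smooth} if $P_w$ is palindromic. This property is preserved by inversion, as is primality. When $W$ is the Weyl group of a complex Kac--Moody group $G$, we write $X_w\subseteq G/B$ and $X_v^J\subseteq G/P_J$ for the Schubert varieties. For $x\le w$ let
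$$\deg_w(x)=\#\{t\in T: tx\le w\}.$$

\begin{prop}[{\cite{Ca}, with \cite{EW} for general $W$}]\label{p:CP}
An element $w$ is rationally smooth if and only if $\deg_w(x)=\ell(w)$ for all $x\le w$. In the Kac--Moody case this holds if and only if $X_w$ is rationally smooth.
\end{prop}

\begin{prop}[{\cite[Theorem 6.4]{BP}, \cite[Theorem 3.3, Proposition 4.2]{RS16}}]\label{p:BP}
Let $v\in W^J$ and $u\in W_J$ satisfy $S(v)\cap J\subseteq D_L(u)$. Then $P_{vu}=P^J_vP_u$. In the Kac--Moody case, $X_{vu}$ is (rationally) smooth if and only if $X^J_v$ and $X_u$ are.
\end{prop}

\begin{cor}\label{c:glue}
If $w=w_1\circ w_2$ and $K=S(w_1)\cap S(w_2)$, then
$$P_w\,P_{w_0(K)}=P_{w_1}P_{w_2}.$$
In the Kac--Moody case, $X_w$ is smooth if and only if $X_{w_1}$ and $X_{w_2}$ are.
\end{cor}

\begin{proof}
Put $J=S(w_2)$ and write $w_1=v\,w_0(K)$. The right descents of $v$ lie in $S(w_1)\sm K$, so $v\in W^J$. Apply Proposition~\ref{p:BP} to $w=vw_2$ and to $w_1=v\,w_0(K)$.
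\end{proof}

\subsection{Dihedral Slices}
Enlarge the geometric representation of $W$ to a space $V$ on which the invariant form $(\,,\,)$ is nondegenerate. The simple roots $\alpha_s$ are linearly independent, and we write $V_J$ for the span of those with $s\in J$.

The reflections whose roots lie in a fixed plane spanned by two roots generate a \emph{maximal dihedral subgroup} $H$. We recall some facts from \cite{Dy}. Two distinct reflections lie in exactly one such $H$. The group $H$ is a Coxeter group on two \emph{canonical generators}, namely the reflections in the two extreme positive roots of the plane, and its reflections are the elements of $H\cap T$. Each coset $Hx$ has a unique shortest element $x_0$, and $h\mapsto hx_0$ is an isomorphism of directed Bruhat graphs.

We call $Hx\cap[e,w]$ a \emph{slice} of $w$, and we order it by the Bruhat order of $H$. Conjugates of $H$ are again maximal dihedral, so every set $xHy\cap[e,w]$ is a slice. A nonempty slice is a finite order ideal of a dihedral group. Either it has one maximal element, and its size is $1$ or even, or it has two maximal elements, and its size is odd and at least $3$. In the second case we call it \emph{broken}.

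For finite Weyl groups the next proposition is a form of Hultman's broken rhombus criterion \cite[Theorem 5.3]{Hu}. See also Dyer \cite{Dy2}, and \cite[\S3]{GG2} for arbitrary Coxeter groups. We include the short degree count.

\begin{prop}\label{p:slice}
An element $w$ is rationally smooth if and only if it has no broken slice.
\end{prop}

\begin{proof}
Two elements of a slice differ by a reflection exactly when their lengths have opposite parity. In an unbroken slice of size at least $2$, the two parity classes have the same size. In a broken slice, the class containing the maximal elements is larger by one.

Let $x$ and $y=tx$ lie in $[e,w]$, with $t\in T$. The maximal dihedral subgroups $H\ni t$ partition $T\sm\{t\}$. Hence $\deg_w(x)-\deg_w(y)=\sum_{H\ni t}\delta_H$, where $\delta_H$ is the size of the class of $y$ minus the size of the class of $x$ in $Hy\cap[e,w]$. If no slice is broken, every $\delta_H$ vanishes. Then $\deg_w$ is constant, and equal to $\deg_w(w)=\ell(w)$.

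Otherwise, among all maximal elements of broken slices choose one, $y$, of greatest length in $W$. Take $x=tx'$ with $x'=y$ and $t\in T$ in a broken slice in which $y$ is maximal. By its choice, $y$ is maximal in every broken slice that contains it. So all $\delta_H\ge0$ and some $\delta_H=1$, and $\deg_w$ is not constant.
\end{proof}

\begin{cor}\label{c:slice}
Let $w$ be rationally smooth.
\begin{enumerate}
\item If $w'\in W_J$ and $h\in W$ satisfy $[e,w']h=[e,w]\cap W_Jh$, then $w'$ is rationally smooth. In particular $m(w,J)$ is rationally smooth.
\item Let $t,t'$ be the canonical generators of a maximal dihedral subgroup, and let $k\geq1$ be less than the order of $tt'$. If both alternating products of $t,t'$ with $k$ factors are $\le w$, then so is one with $k+1$ factors.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), each slice of $w'$ in $W_J$ becomes a slice of $w$ after right multiplication by $h$. Part (2) says that the slice $\langle t,t'\rangle\cap[e,w]$ is not broken.
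\end{proof}

Part (2) applies to $t=grg^{-1}$ and $t'=gsg^{-1}$ whenever $r,s\in S$ are distinct and $g\in W^{\{r,s\}}$, since then $g\alpha_r$ and $g\alpha_s$ are positive.

\subsection{Twisted Chains, Twisted Spirals and $\theta$}\label{s:blocks}
Suppose that $v$ has a single right descent $s$ and that $J=S(v)\sm\{s\}$ generates a finite group. Following \cite{BM}, call $v$ a \emph{chain} if $P^J_v=1+q+\dots+q^{\ell(v)}$. We then call $v\,w_0(J)$ a \emph{twisted chain}. It is rationally smooth by Proposition~\ref{p:BP}.

We label the Coxeter graphs as follows. Edges have label $3$ unless stated otherwise.
\begin{itemize}
\item $B_n$ is the path $s_0,\dots,s_{n-1}$ with $m(s_0,s_1)=4$.
\item $\wt B_n$, for $n\ge3$, is $B_n$ with one more node $s_n$, joined to $s_{n-2}$.
\item $\wt C_n$, for $n\ge2$, is the path $s_0,\dots,s_n$ with $m(s_0,s_1)=m(s_{n-1},s_n)=4$.
\item $\wt G_2$ is the path $a,b,c$ with $m(b,c)=6$.
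\end{itemize}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Type & Chains $v$\\ \hline
rank $2$ & alternating words with $2\le\ell(v)<m(r,s)$\\
$B_n$, $n\ge3$ & $s_{n-1}\cdots s_1s_0$, and $s_i\cdots s_0\cdots s_{n-1}$ for $0\le i\le n-2$\\
$F_4$, $\wt F_4$ & the path through all nodes, in either direction\\
$\wt C_n$ & $s_i\cdots s_n\cdots s_0$ for $1\le i\le n$, and images under $s_j\mapsto s_{n-j}$\\
$\wt G_2$ & $abc$, $cba$, $bcba$, $abcba$, $cbcba$, $bcbcba$
\end{tabular}
\medskip
\caption{The chains needed in Theorem~\ref{thm:main}.}\label{table}
\end{table}

In type $\wt A_{n-1}$ with $n\ge3$, the generators are indexed modulo $n$. A \emph{twisted spiral} is an element
$$s_{i\pm(N-1)}\cdots s_{i\pm1}s_i\cdot w_0(S\sm\{s_i\}),$$
where $N$ is a positive multiple of $n-1$ and the same sign is used throughout.

\begin{prop}[{\cite[Theorem 1.1 and \S7]{BC}; see also \cite[Proposition 2.2]{RS18}}]\label{p:BC}
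In type $\wt A_{n-1}$ with $n\ge3$, an element is rationally smooth if and only if it is a twisted spiral or avoids $3412$ and $4231$. An element that avoids both patterns lies in $W_AW_J$ for some proper subsets $A,J$ of $S$.
\end{prop}

In type $\wt B_3$, put $I=S\sm\{s_3\}$ and $J=S\sm\{s_2\}$. Let $\theta$ be the longest element of $W_I\,s_3s_1s_2\,W_J$, that is,
$$\theta=s_0s_1s_2s_0s_1s_0\cdot s_3s_1s_2\cdot w_0(J).$$
Then $[e,\theta]=W_IW_J\cup W_Is_3s_1s_2W_J$. The corresponding $W_I$-orbits in $W/W_J$ have stabilizers $\langle s_0,s_1\rangle$ and $\langle s_1,s_2\rangle$. Therefore
\begin{align*}
P_\theta/P_{w_0(J)}&=(1+q+\dots+q^5)+q^3(1+q)(1+q^2)(1+q^3)\\
&=1+q+q^2+2q^3+2q^4+2q^5+2q^6+q^7+q^8+q^9,
\end{align*}
and $\theta$ is rationally smooth. It is the lift of the exceptional variety found in \cite{BM}.

\section{Factoring Rationally Smooth Elements}\label{s:factoring}

In this section we prove Theorem~\ref{thm:general}(1), in the following more precise form.

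\begin{thm}\label{thm:factor}
Let $w$ be rationally smooth. Let $(A,J)$ be a pair of subsets of $S$, minimal under inclusion, such that $w\in W_AW_J$. Then $w=w_1\circ w_2$ for rationally smooth elements $w_1,w_2$ with $S(w_1)=A$ and $S(w_2)=J$.
\end{thm}

The reason is that certain slices of $w$ have room for only four elements.

\begin{lemma}\label{l:four}
Let $t_1\in W_A\sm W_J$ and $t_2\in W_J\sm W_A$ be reflections, and let $H$ be the maximal dihedral subgroup containing them. Then
$$H\cap W_AW_J=\{e,\,t_1,\,t_2,\,t_1t_2\}.$$
\end{lemma}

\begin{proof}
Let $\beta_1,\beta_2$ be the roots of $t_1,t_2$, and let $\Pi$ be the plane they span. Then $\Pi\cap V_A=\R\beta_1$ and $\Pi\cap V_J=\R\beta_2$. Choose $\lambda\in V$ with $(\lambda,\alpha_s)=0$ for $s\in J$ and $(\lambda,\alpha_s)=1$ otherwise. Its stabilizer is $W_J$.

If $h\in H\cap W_AW_J$, then $h\lambda-\lambda\in\Pi\cap V_A=\R\beta_1$. Since $(h\lambda,h\lambda)=(\lambda,\lambda)$, this forces $h\lambda\in\{\lambda,t_1\lambda\}$. So one of $h,t_1h$ lies in $H\cap W_J$; call it $h'$. Choose $\mu\in V$ with trivial stabilizer. Then $h'\mu-\mu\in\Pi\cap V_J=\R\beta_2$, and the same reasoning gives $h'\in\{e,t_2\}$. The reverse inclusion is clear.
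\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Put $K=A\cap J$ and write
$$w=vzy,\qquad v\in W_A\cap W^K,\quad z\in W_K,\quad y\in W_J\cap{}^KW.$$
Here $v\in W^J$ and $y\in{}^AW$, and the lengths add. Since $w$ lies in both $W_{S(v)}W_J$ and $W_AW_{S(y)}$, minimality gives $S(v)=A$ and $S(y)=J$.

We claim that every element of $W_K$ is $\le z$. If not, choose a minimal $x\in W_K$ with $x\not\le z$. For $s\in D_L(x)$ we have $sx\le z$ and $s\le v$, so $xy=s\cdot sx\cdot y\le w$. In the same way, $vx\le w$.

Fix reduced words for $v$ and $y$. We show by induction on $\ell(v')+\ell(y')$ that $v'xy'\le w$ for every suffix $v'$ of $v$ and every prefix $y'$ of $y$. The cases $v'=e$ and $y'=e$ follow from the previous paragraph. Otherwise write $v'=rv''$ and $y'=y''r'$, where $r$ is the first letter of $v'$ and $r'$ is the last letter of $y'$. Put
$$t_1=(v'')^{-1}rv''\in W_A,\qquad t_2=(xy'')r'(xy'')^{-1}\in W_J.$$
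As $v'$ and $v''$ are distinct elements of $W^J$, we have $t_1\notin W_J$. Likewise $t_2\notin W_A$. Take $H$ as in Lemma~\ref{l:four}. Since $[e,w]\subseteq W_AW_J$, the slice $v''Hxy''\cap[e,w]$ is contained in
$$\{v''xy'',\ v'xy'',\ v''xy',\ v'xy'\}.$$
It contains the first three elements by induction. A slice of size $3$ is broken, so $v'xy'\le w$.

Thus $vxy\le vzy$, and so $vxy=v_1z_1y_1$ with $v_1\le v$, $z_1\le z$ and $y_1\le y$. Now $v_1W_J=vW_J$ and $v\in W^J$ force $v_1=v$, and similarly $y_1=y$. Hence $x=z_1\le z$, a contradiction.

This proves the claim, so $W_K$ is finite and $z=w_0(K)$. With $w_1=vz$ and $w_2=zy$ we obtain $w=w_1\circ w_2$. Because $S(v)\cap J\subseteq D_L(w_2)$, we have $w_2=m(w,J)$, which is rationally smooth by Corollary~\ref{c:slice}(1). Then $P_{w_1}$ is palindromic by Corollary~\ref{c:glue}.
\end{proof}

\section{Obstructions}\label{s:obstructions}

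We next prove Theorem~\ref{thm:general}(2) and Corollary~\ref{cor:smooth}. An \emph{obstruction} of $w$ is a minimal element of $W\sm[e,w]$. An element is $\le w$ exactly when it lies above no obstruction, so $w$ is determined by its obstructions. Call an element \emph{rigid} if it has only one reduced word, and identify it with that word.

\begin{thm}\label{thm:rigid}
Every obstruction of a rationally smooth element $w$ is rigid. Moreover, $s\in D_R(w)$ if and only if no obstruction ends in $s$.
\end{thm}

\begin{proof}
Suppose an obstruction $x$ has two reduced words. They are connected by braid moves, including commutations, so there is a reduced factorization $x=g\,w_0(\{r,s\})\,h$ with $r\ne s$. All other elements of $g\langle r,s\rangle h$ are smaller than $x$, hence are $\le w$. They form a slice of odd size $2m(r,s)-1\ge3$, contrary to Proposition~\ref{p:slice}.

If $ws>w$, some obstruction is $\le ws$, and it must end in $s$. If $ws<w$, then $[e,w]s=[e,w]$, so no obstruction ends in $s$.
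\end{proof}

Consequently, the product of any word is $\le w$ provided that no obstruction occurs in it as a subword.

A rigid word is a walk in the Coxeter graph with no alternating factor $rsr\cdots$ of length $m(r,s)$. By a \emph{path} we mean a walk with distinct nodes, regarded as an element of $W$.

\begin{lemma}\label{l:paths}
Let $S(w)=S$. If $w$ is prime, the Coxeter graph is connected. If the graph is a tree, then $w$ is prime if and only if every path is $\le w$.
\end{lemma}

\begin{proof}
Suppose $w$ is prime and let $r\neq s$ be nodes. Let $v$ be the minimal element of $wW_{S\sm\{s\}}$. Primality gives $r\in S(v)$. The only right descent of $v$ is $s$. So in a reduced word for $v$, each letter other than $s$ has a neighbor in the graph somewhere to its right. The word therefore contains a walk from $r$ to $s$ as a subword, and hence a path from $r$ to $s$. In a tree this path is unique.

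Conversely, suppose $w\in W_AW_J$ with $r\notin A$ and $s\notin J$. Then $r\ne s$, and $w$ has a word in which every $s$ precedes every $r$. So no path from $r$ to $s$ is $\le w$.
\end{proof}

\begin{cor}\label{c:ADE}
Suppose the Coxeter graph is a tree with all labels equal to $3$. If $w$ is prime and rationally smooth with $S(w)=S$, then $W$ is finite and $w=w_0(S)$.
\end{cor}

\begin{proof}
Every rigid word is a path, so $w$ has no obstructions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Let $w$ be rationally smooth. By Theorem~\ref{thm:factor}, Lemma~\ref{l:paths}, Corollary~\ref{c:ADE} and induction on $|S(w)|$, it is glued from longest elements. These index flag varieties, so $X_w$ is smooth by Corollary~\ref{c:glue}. For $X_v^J$ with $W_J$ finite, apply Proposition~\ref{p:BP} to $v\,w_0(J)$.
\end{proof}

\section{When a Leaf Occurs Only Once}\label{s:leaf}

This section shows how twisted chains arise. Let $s$ be a leaf of the Coxeter graph with neighbor $r$, and put
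$$J=S\sm\{s\},\qquad Y_s=W_J\cap W^{J\sm\{r\}}.$$
Since $s$ commutes with $J\sm\{r\}$, the standard description of double cosets gives $W^J\cap W_JsW_J=Y_s\,s$. Each element of $W_JsW_J$ thus has a reduced factorization
\begin{equation}\label{e:double}
y\,s\,z\,(y')^{-1},\qquad y,y'\in Y_s,\quad z\in W_{J\sm\{r\}}.
\end{equation}
Call $s$ \emph{thin} if $W_J$ is finite and no two elements of $Y_s$ have the same length. In that case $Y_s$ is totally ordered, say $e=y_0<y_1<\cdots$ with $\ell(y_i)=i$. Both leaves of $B_n$, of $\wt C_n$ and of $\wt G_2$ are thin, because $Y_s$ is a quotient of type $A_k/A_{k-1}$, $B_k/B_{k-1}$ or $G_2/A_1$.

\begin{thm}\label{thm:leaf}
Let $s$ be a thin leaf, and let $w\in W_JsW_J$ be prime and rationally smooth with $S(w)=S$. Then $w$ or $w^{-1}$ is a twisted chain $y_ks\,w_0(J)$ with $S(y_k)=J$.
\end{thm}

\begin{proof}
Write $w=y_ksz y_l^{-1}$ as in \eqref{e:double}. After replacing $w$ by $w^{-1}$ if needed, assume $k\le l$. Put $u=zy_l^{-1}$ and $u'=m(w,J)$, so that $u\le u'$. Primality gives $S(y_k)=J$.

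The reflections $y_isy_i^{-1}$ with $0\le i\le k$ are distinct, are $\le w$, and lie outside $W_J$. Since $u'$ is rationally smooth, exactly $\ell(u')$ reflections of $W_J$ are $\le w$. Hence
$$k+1+\ell(u)=\ell(w)=\deg_w(e)\ge k+1+\ell(u'),$$
and $u=u'$. For each $r'\in J=S(y_k)$ we have $r'u\le w$, and so $r'u\le u$. Thus $u=w_0(J)$. Finally, $[e,y_ks]\cap W^J=\{e,y_0s,\dots,y_ks\}$, so $y_ks$ is a chain.
\end{proof}

Two more lemmas are needed. The first detects when a leaf occurs only once, and the second deals with leaves that are not thin.

\begin{lemma}\label{l:once}
Let $d_k,\dots,d_1,d_0$ be a path in the Coxeter graph, with $k\ge1$. Suppose $s=d_k$ is a leaf and $d_1,\dots,d_{k-1}$ have degree $2$. Suppose also that $m(d_1,d_0)\ge4$ and that the other edges of the path have label $3$. Then
$$\{x\in W: x\not\ge d_k\cdots d_1d_0d_1\cdots d_k\}=W_J\cup W_JsW_J.$$
\end{lemma}

\begin{proof}
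The displayed word is rigid and uses $s$ twice, which gives the inclusion $\supseteq$. For the other inclusion we induct on $k$. Given $x$ in the left side, choose a reduced word for $x$ with as few letters $d_k$ as possible. Suppose it has a factor $d_kgd_k$ where $g$ does not use $d_k$.

If $k=1$, then $g$ must use $d_0$, so $x\ge d_1d_0d_1$, which is excluded. If $k>1$, then $g\not\ge d_{k-1}\cdots d_0\cdots d_{k-1}$. By induction, applied in $W_J$, we may assume that $g$ uses $d_{k-1}$ at most once. Its other letters commute with $d_k$. So either the word is not reduced, or commutations and one braid move remove a letter $d_k$. Both are impossible.
\end{proof}

\begin{lemma}\label{l:cone}
If $s$ is a leaf and $W_J$ is finite, then $W_J\cup W_JsW_J$ is an interval $[e,w']$. If $w'$ is rationally smooth, then $s$ is thin.
\end{lemma}

\begin{proof}
Take $w'$ to be the longest element of $W_JsW_J$. Then $P_{w'}=(1+qQ)P_{w_0(J)}$, where $Q=\sum_{y\in Y_s}q^{\ell(y)}$ is palindromic, say of degree $d$. Write $1+qQ=\sum c_iq^i$. The symmetry of $Q$ gives $c_{d+1-i}=c_{i+1}$ for $0\le i\le d$. If $1+qQ$ is palindromic too, then $c_i=c_{i+1}$ in this range, so all $c_i$ equal $1$.
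\end{proof}

\section{When $w$ is Prime}\label{s:prime}

It remains to find the prime elements.

\begin{thm}\label{thm:prime}
Let $W$ be an irreducible finite or affine Weyl group, and let $w$ be prime and rationally smooth with $S(w)=S$. Then $w$ or $w^{-1}$ is the longest element of $W$, a twisted spiral, the element $\theta$, or the twisted chain of some $v$ in Table~\ref{table}. In particular, no such $w$ exists in types $\wt D_n$ and $\wt E_n$, or in type $\wt B_n$ for $n\ge4$.
\end{thm}

We fix such a $w$ for the rest of the proof. In rank $2$, primality means $\ell(w)\ge3$, and deleting the last letter of $w$ leaves a chain. In type $\wt A_{n-1}$ with $n\ge3$, Proposition~\ref{p:BC} shows that $w$ is a twisted spiral. Corollary~\ref{c:ADE} covers types $A,D,E,\wt D,\wt E$. In the remaining types the graph is a tree, so every obstruction is a rigid word that is not a path.

\subsection{Type $B_n$, $n\ge3$}
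The rigid words that are not paths are $s_0s_1s_0$ and the words $s_i\cdots s_0\cdots s_j$ with $i,j\ge1$. If $w\ne w_0(S)$, it follows that $s_0s_1s_0\not\le w$ or $s_{n-1}\cdots s_0\cdots s_{n-1}\not\le w$. Lemma~\ref{l:once} and Theorem~\ref{thm:leaf} give the chains in the table.

\subsection{Types $F_4$ and $\wt F_4$}
Write the graph as $d_k,\dots,d_1,d_1',\dots,d_l'$ with $m(d_1,d_1')=4$ and $k,l\ge2$. The rigid words that are not paths are
$$\rho_{ij}=d_i\cdots d_1d_1'd_1\cdots d_j\qquad\text{and}\qquad \rho'_{ij}=d'_i\cdots d'_1d_1d'_1\cdots d'_j .$$

Put $g_1=d_k\cdots d_2$, $g_2=d'_l\cdots d'_2$ and $g=g_1g_2$. Let
$$t=gd_1g^{-1}=g_1d_1g_1^{-1},\qquad t'=gd'_1g^{-1}=g_2d'_1g_2^{-1}.$$
The resulting words for $tt'$ and $t't$ contain no $\rho_{ij}$ or $\rho'_{ij}$, so both elements are $\le w$. By Corollary~\ref{c:slice}(2), one of $tt't=g_2\rho_{kk}g_2^{-1}$ and $t'tt'=g_1\rho'_{ll}g_1^{-1}$ is $\le w$. By \eqref{e:lifting}, one of $\rho_{kk},\rho'_{ll}$ is $\le w$. We may exchange the names of the two sides, so assume $\rho'_{ll}\le w$. Every obstruction is then some $\rho_{ij}$.

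Suppose $w$ has an obstruction, so that $\rho_{kk}\not\le w$. The set $I=\{d_k,\dots,d_1,d_1'\}$ has type $B_{k+1}$. The element $m(w,I)$ is rationally smooth, and it is prime by Lemma~\ref{l:paths}. Its obstructions in $W_I$ are the obstructions of $w$. Apply Lemma~\ref{l:once} and Theorem~\ref{thm:leaf} to it, with $s=d_k$. After inverting $w$ if needed, every obstruction ends in $d_k$. The words $\rho_{ik}$ are totally ordered, so $w$ has a single obstruction $\rho_{ik}$.

Suppose $i\ge2$. Put $M=S\sm\{d_{i+1},\dots,d_k\}$ and $h=d_{i+1}\cdots d_k$. For $x\in W_M$ we have $xh\le w$ if and only if $x\not\ge\rho_{ii}$. By Lemma~\ref{l:once}, Lemma~\ref{l:cone} and Corollary~\ref{c:slice}(1), the leaf $d_i$ of $M$ is thin. But $Y_{d_i}$ contains both $\rho_{1,i-1}$ and the path from $d'_2$ to $d_{i-1}$, and each has length $i+1$. This is a contradiction.

Hence $i=1$. Let $v$ be the path from $d'_l$ to $d_k$. It is a chain, and the obstructions of $v\,w_0(S\sm\{d_k\})$ are the minimal rigid words that end in $d_k$ and are not $\le v$. The only one is $\rho_{1k}$. So $w$ is this twisted chain.

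\subsection{Type $\wt G_2$}
If $abcba\not\le w$ or $cbc\not\le w$, apply Lemma~\ref{l:once} and Theorem~\ref{thm:leaf}. The first case gives the chains $cba$, $bcba$, $cbcba$, $bcbcba$, and the second gives $abc$. Assume now that $abcba\le w$ and $cbc\le w$.

With $g=cbcba$ we have $gbg^{-1}=acbca$ and $gcg^{-1}=bcb$. Both are $\le w$, since $bcb\le abcba$ and the rigid subwords of $acbca$ are paths and $cbc$. By Corollary~\ref{c:slice}(2), after inverting $w$ if needed,
$$w\ge acbca\cdot bcb=cb\cdot abcbcb .$$
The last word is reduced, so $w\ge abcbcb$ and $w\ge cbcbcb$. The letter $a$ can occur in a rigid word only at an end. So each rigid word that does not end in $a$ lies below one of these two elements.

By Theorem~\ref{thm:rigid}, we can write $w=v\,w_0(J)$ with $J=\{b,c\}$ and $v\in W^J$. Here $v\ge abcba$ and $P^J_v$ is palindromic. In the affine Grassmannian of type $G_2$, a palindromic Schubert variety is a chain or a closed orbit of a proper parabolic subgroup \cite[Theorem 1.4]{BM}. Since $S(v)=S$, the element $v$ is a chain. Hence $cbcba\not\le v$, because $cbcba$ and $abcba$ have the same length.

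A rigid word ending in $a$ is either $\le abcba$ or $\ge cbcba$. So $cbcba$ is the only obstruction of $w$. The same holds for the twisted chain $abcba\cdot w_0(J)$, which therefore equals $w$.

\subsection{Type $\wt B_n$}
Put $D=S\sm\{s_0\}$ and $E=D\sm\{s_1\}$. For $1\le i\le n$ let $\pi_i$ be the path from $s_i$ to $s_1$. The rigid words that are not paths are $s_0s_1s_0$ and the words $\rho_{ij}=\pi_is_0\pi_j^{-1}$. Each $\rho_{ij}$ lies below one with $i,j\in\{n-1,n\}$.

\smallskip
\noindent\emph{Case 1: $s_0s_1s_0\not\le w$.}
The element $g=s_ns_{n-1}\cdots s_2$ commutes with $s_0$. Put $t=gs_1g^{-1}\in W_D$. Then $s_0t\le w$ and $ts_0\le w$, whereas $s_0ts_0=g\,s_0s_1s_0\,g^{-1}\not\le w$ by \eqref{e:lifting}. So Corollary~\ref{c:slice}(2) gives $g\,s_1s_0s_1\,g^{-1}\le w$. Since $gs_1=s_n\pi_{n-1}=s_{n-1}\pi_n$, it follows from \eqref{e:lifting} that all $\rho_{ij}\le w$.

Thus $s_0s_1s_0$ is the only obstruction. Lemmas~\ref{l:once} and~\ref{l:cone} show that $s_0$ is thin. This is false, because $\pi_{n-1}$ and $\pi_n$ have the same length.

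\smallskip
\noindent\emph{Case 2: $s_0s_1s_0\le w$.}
The group $W_D$ has type $D_n$. Let it act on $\R^n$ so that $s_i$ exchanges $e_i$ and $e_{i+1}$ for $1\le i<n$, and $s_n$ exchanges $e_{n-1}$ and $-e_n$. The stabilizer of $e_1$ is $W_E$. From the Bruhat order on $W_D/W_E$ we read off that, for $y\in W_D$,
\begin{equation}\label{e:quadric}
\begin{aligned}
ye_1=-e_j\text{ with }j<n&\ \Longrightarrow\ y\ge\pi_i\text{ for all }i,\\
ye_1=-e_n&\ \Longrightarrow\ y\ge\pi_n .
\end{aligned}
\end{equation}

Let $\varepsilon\in W_E$ change the signs of $e_2$ and $e_3$, and put $g=\varepsilon s_1s_0$. The roots $g\alpha_{s_1}$ and $g\alpha_{s_2}$ have positive coefficient on $\alpha_{s_1}$, so $g\in W^{\{s_1,s_2\}}$. With $\tau=\varepsilon s_1\varepsilon$ and $\tau'=\varepsilon s_1s_2s_1\varepsilon$ we have
$$gs_1g^{-1}=s_0\tau s_0,\qquad gs_2g^{-1}=\tau',\qquad \tau e_1=-e_2,\qquad \tau'e_1=-e_3 .$$
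Since $\tau,\tau'\in W_D$, neither $s_0\tau s_0$ nor $\tau'$ lies above any $\rho_{ij}$. So both are $\le w$. By Corollary~\ref{c:slice}(2), the element $s_0\tau s_0\tau'$ or its inverse is $\le w$. By \eqref{e:double} and \eqref{e:lifting}, we have $s_0\tau s_0\tau'\ge\rho_{ij}$ whenever $\tau\ge\pi_i$ and $\tau'\ge\pi_j$.

If $n\ge4$, then \eqref{e:quadric} shows that every $\rho_{ij}$ is $\le w$. So $w$ has no obstruction, which is impossible because $W$ is infinite.

If $n=3$, we find that $\rho_{33}\le w$ and that one of $\rho_{23},\rho_{32}$ is $\le w$. By the symmetry of the graph, $\rho_{22}\le w$ as well. So $w$ has exactly one obstruction, which is $\rho_{23}$ or its inverse $\rho_{32}$. This conclusion applies to $\theta$ too, since $\theta$ is rationally smooth and lies above every path. Hence $w=\theta^{\pm1}$.

\subsection{Type $\wt C_n$}
If $s_0s_1s_0\not\le w$ or $s_ns_{n-1}s_n\not\le w$, then Lemma~\ref{l:once} and Theorem~\ref{thm:leaf} give the chains in the table. We assume that both elements are $\le w$ and produce a broken slice.

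Let $\Gamma$ be the group generated by $p\mapsto-p$ and $p\mapsto 2n-p$. It acts freely on $\Z+\half$, with $n$ orbits represented by the points in $(0,n)$. We identify $W$ with the group of permutations of $\Z+\half$ that commute with $\Gamma$; this is a relabeling of \cite[\S8.4]{BB}. For $k\in\Z$, let $s_k$ exchange $k-\half$ and $k+\half$ and fix all points outside their orbits. Then $s_k=s_{-k}=s_{2n-k}$, and $s_kx>x$ if and only if $x^{-1}(k-\half)<x^{-1}(k+\half)$.

Apart from $s_0s_1s_0$ and $s_ns_{n-1}s_n$, the nonempty rigid words are $\gamma(i,j)=s_is_{i+1}\cdots s_j$ for integers $i\le j$. We claim that
\begin{equation}\label{e:gamma}
\gamma(i,j)\le x\iff x(p)<i\text{ for some }p>j .
\end{equation}
Apply the letters of a reduced word for $x$ from right to left. A point that moves from above $j$ to below $i$ crosses $j,j-1,\dots,i$ in turn, which exhibits $\gamma(i,j)$ as a subword. For the converse, follow the least point in the image of $\{p:p>j\}$. By the description of ascents it never increases, and $s_k$ lowers it when it equals $k+\half$. So it is less than $k$ once the letter $s_k$ of the subword has been applied. This proves \eqref{e:gamma}.

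Put $L(p)=\min\{w(p'):p'\ge p\}$. The function $L$ is weakly increasing, $L(p)\le p$, and $L(p+2n)=L(p)+2n$. Every obstruction has the form $\gamma(i,j)$, so \eqref{e:gamma} gives
$$x\le w\iff x(p)\ge L(p)\text{ for all }p .$$
Call a pair $(p,\nu)$ \emph{admissible} if $\nu\ge L(p)$ and $-\nu\ge L(-p)$. Equivalently, $x(p)=\nu$ for some $x\le w$; one can take $x=e$ or a suitable $\gamma(i,j)$. Admissibility is invariant under $\Gamma$, and replacing $w$ by $w^{-1}$ transposes the admissible pairs. We have $x\le w$ if and only if $(p,x(p))$ is admissible for one point $p$ in each orbit. Since $\gamma(0,n)$ and $\gamma(-n,0)$ are paths,
\begin{equation}\label{e:window}
L(n+\half)\le-\half\qquad\text{and}\qquad L(\half)\le-n-\half .
\end{equation}
Thus every pair with both entries in $[-\half,n+\half]$ is admissible.

\smallskip
\noindent\emph{Step 1: $\gamma(1-n,n-1)\le w$.}
Let $t$ be the reflection exchanging $-\half$ and $n-\half$, and let $t'$ exchange $\half$ and $n+\half$. Both are $\le w$ by \eqref{e:window}. If the fundamental alcove is $0<\xi_1<\dots<\xi_n<n$, they are the reflections in $\xi_1+\xi_n=0$ and $\xi_1+\xi_n=2n$. These are consecutive parallel hyperplanes on opposite sides of the alcove, so $t,t'$ are the canonical generators of a maximal dihedral subgroup. Hence $t't$ or its inverse is $\le w$. As $t't$ sends $n-\half$ to $-n-\half$, it lies above the involution $\gamma(1-n,n-1)$.

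\smallskip
\noindent\emph{Step 2.}
After applying the symmetry $s_j\mapsto s_{n-j}$ if needed, we find points $0<p<p'$ in different orbits such that
\begin{equation}\label{e:corner}
L(p)\le-p<L(p')\le p .
\end{equation}
If $\gamma(0,2n)\not\le w$, take $p=n-\half$ and $p'=2n+\half$. They lie in different orbits because $n\ge2$. Step 1 gives $L(p)\le-p$, our assumption gives $L(p')>0$, and \eqref{e:window} gives $L(p')\le p$.

Otherwise, by symmetry, assume $\gamma(-n,n)\le w$. Take $p=n+\half$, so that $L(p)\le-p$. Let $p_0>p$ be the least point with $L(p_0)>-p$. Every $p'$ with $p_0\le p'<p_0+2n$ satisfies
$$-p<L(p')=L(p'-2n)+2n\le2n-p<p,$$
and one of these points lies outside the orbit of $p$.

\smallskip
\noindent\emph{Step 3.}
The hypotheses used in Step 2 are invariant under inversion. So the same construction for $w^{-1}$, with the same $p$, gives a point $\nu'>p$ outside the orbit of $p$. For positive points $\mu,\nu$, let $N(\mu,\nu)$ be the number of admissible pairs among $(\mu,\nu)$ and $(\mu,-\nu)$. By \eqref{e:corner} for $w$ and $w^{-1}$,
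$$N(p,p)=2,\qquad N(p',p)=N(p,\nu')=1 .$$
Also $N(p',\nu')=1$, because $-\nu'<L(p')<\nu'$ and $-\nu'\ge L(-p)\ge L(-p')$.

Fix a bijection from the points of $(0,n)$ outside the orbits of $p,p'$ to those outside the orbits of $p,\nu'$. Consider the eight elements $x\in W$ that extend it and satisfy $\{|x(p)|,|x(p')|\}=\{p,\nu'\}$. They form a coset of the group of signed permutations of $\pm p,\pm p'$, which is a maximal dihedral subgroup of type $B_2$. By \eqref{e:window}, the number of them that are $\le w$ is
$$N(p,p)N(p',\nu')+N(p,\nu')N(p',p)=3 .$$
This slice is broken, contrary to Proposition~\ref{p:slice}. The proof of Theorem~\ref{thm:prime} is complete. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:finite}]
The listed elements are rationally smooth by Section~\ref{s:blocks}, and gluing preserves rational smoothness by Corollary~\ref{c:glue}. Conversely, by Theorem~\ref{thm:factor} and induction on $|S(w)|$, every rationally smooth element is glued from prime rationally smooth elements. Each of these other than $e$ has connected support by Lemma~\ref{l:paths}. So Theorem~\ref{thm:prime} applies to it in the subgroup generated by its support. This proves Theorem~\ref{thm:main}.

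If $W$ is not of type $\wt A$, Theorem~\ref{thm:prime} allows only finitely many prime rationally smooth elements with a given support. By Theorem~\ref{thm:factor} and induction on the support, there are only finitely many rationally smooth elements. In type $\wt A_1$ every element is rationally smooth, and in the other types $\wt A$ there are infinitely many twisted spirals.
\end{proof}

\section{Further Directions}\label{s:further}

For any Coxeter group, Theorem~\ref{thm:factor} reduces the classification of rationally smooth elements to the prime ones. Every prime element in Theorem~\ref{thm:prime} comes, up to inversion, from a maximal parabolic quotient. We do not know whether this holds in general.

\begin{question}
Let $w$ be a prime rationally smooth element of an arbitrary Coxeter group. Must $D_L(w)$ or $D_R(w)$ contain all but at most one element of $S(w)$?
\end{question}

Among simply laced graphs, trees are settled by Corollary~\ref{c:ADE} and cycles by \cite{BC}. A positive answer to the next question would settle all the others.

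\begin{question}
In a simply laced Coxeter group, is every prime rationally smooth element either a longest element or a twisted spiral supported on an induced cycle?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} H.~Abe and S.~Billey, \emph{Consequences of the Lakshmibai--Sandhya theorem: the ubiquity of permutation patterns in Schubert calculus and related geometry}, arXiv:1403.4345.

\bibitem{BC} S.~Billey and A.~Crites, \emph{Pattern characterization of rationally smooth affine Schubert varieties of type $A$}, J. Algebra 361 (2012); arXiv:1008.5370.

\bibitem{BFL} S.~Billey, C.~K. Fan and J.~Losonczy, \emph{The parabolic map}, J. Algebra 214 (1999).

\bibitem{BM} S.~Billey and S.~Mitchell, \emph{Smooth and palindromic Schubert varieties in affine Grassmannians}, J. Algebraic Combin. 31 (2010); numbering as in arXiv:0712.2871.

\bibitem{BP} S.~Billey and A.~Postnikov, \emph{Smoothness of Schubert varieties via patterns in root subsystems}, Adv. in Appl. Math. 34 (2005).

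\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{Ca} J.~B. Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. 56, Part 1 (1994).

\bibitem{CK} J.~B. Carrell and J.~Kuttler, \emph{Smooth points of $T$-stable varieties in $G/B$ and the Peterson map}, Invent. Math. 151 (2003).

\bibitem{Dy} M.~Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. 78 (1991).

\bibitem{Dy2} M.~Dyer, \emph{Rank two detection of singularities of Schubert varieties}, unpublished manuscript.

\bibitem{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014).

\bibitem{GG1} C.~Gaetz and Y.~Gao, \emph{Billey--Postnikov posets, rationally smooth Schubert varieties, and Poincar\'e duality}, arXiv:2512.08168.

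\bibitem{GG2} C.~Gaetz and Y.~Gao, \emph{Reflection subgroups and the Lookup Conjecture}, arXiv:2611.33572.

\bibitem{HR} T.~J. Haines and T.~Richarz, \emph{Smoothness of Schubert varieties in twisted affine Grassmannians}, Duke Math. J. 169 (2020).

\bibitem{Hu} A.~Hultman, \emph{Inversion arrangements and Bruhat intervals}, J. Combin. Theory Ser. A 118 (2011); arXiv:1010.0515.

\bibitem{Hum} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{LS} V.~Lakshmibai and B.~Sandhya, \emph{Criterion for smoothness of Schubert varieties in $SL(n)/B$}, Proc. Indian Acad. Sci. Math. Sci. 100 (1990).

\bibitem{RS14} E.~Richmond and W.~Slofstra, \emph{Rationally smooth elements of Coxeter groups and triangle group avoidance}, J. Algebraic Combin. 39 (2014).

\bibitem{RS16} E.~Richmond and W.~Slofstra, \emph{Billey--Postnikov decompositions and the fibre bundle structure of Schubert varieties}, Math. Ann. 366 (2016); arXiv:1408.0084.

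\bibitem{RS17} E.~Richmond and W.~Slofstra, \emph{Staircase diagrams and enumeration of smooth Schubert varieties}, J. Combin. Theory Ser. A 150 (2017).

\bibitem{RS18} E.~Richmond and W.~Slofstra, \emph{Smooth Schubert varieties in the affine flag variety of type $\tilde A$}, European J. Combin. 71 (2018); arXiv:1702.02236.

\end{thebibliography}

\end{document}
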